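\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{assum}{Assumption}{\bfseries}{\itshape}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\hVal}{\widehat{\mathrm{Val}}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Price}{\mathrm{Price}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\early}{\mathrm{early}}
\newcommand{\late}{\mathrm{late}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hnu}{\hat\nu}

\title{Approximating Priced Games on Timed Automata in Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Priced Games on Timed Automata}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Priced (or weighted) timed games model a real-time controller that minimises
a cost against a hostile environment. Their value problem is undecidable, even
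with two clocks and a time bound. Vialard and Ouaknine recently showed that
the value of a time-bounded game can be approximated in 4-EXPTIME. We show that
this problem is EXPTIME-complete, and solvable in pseudo-polynomial time for
any fixed number of clocks. The proof combines a rounding rule with a refinement
of the boundary region graph used by Kwiatkowska, Norman and Trivedi. It
yields a finite game whose error depends on the elapsed time but not on the
number of transitions. For games with bounded clocks and no time bound, the
same construction shows that approximating the long-run price per time unit is
EXPTIME-complete, and that the reachability price can be approximated in
exponential time up to an arbitrarily small perturbation of the rates. No
non-Zeno or divergence hypothesis is needed. We also obtain approximation
algorithms for priced games on probabilistic timed automata.
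\end{abstract}

\section{Introduction}
Optimal control of a real-time system can be phrased as a game on a timed
automaton~\cite{AM99,ABM04,BCFL04}. The controller, Min, and the environment,
Max, choose delays and actions. Min pays a price for each action, and pays for
time at a rate that depends on the location. The value of such a game is the
least price that she can guarantee.

When the rates differ, the value problem for reachability is
undecidable~\cite{BJM15}, even for time-bounded games with two
clocks~\cite{GOVW}. The same holds for the long-run average price with three
clocks~\cite{GJKT16}. The main algorithmic question is therefore which values
can be \emph{approximated}, and at what cost. Reachability values cannot be
approximated in general~\cite{GO24}. For time-bounded games they can, but the
known algorithm takes quadruply exponential time~\cite{VO26}.

The difficulty is that arbitrarily many transitions can occur in one time
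unit. If every delay is rounded to a grid, the errors add up without bound.
Rounding the dates of the transitions does not help. A player can spend half of
every grid interval in an expensive location, while all the rounded time is
attributed to a cheap one.

\paragraph{Contributions.}
We refine the boundary region graph used by Kwiatkowska, Norman and Trivedi~\cite{KNT10}. They
solved expected-time games using only the fact that value functions are
monotone and nonexpansive, or \emph{quasi-simple}. This allows every delay to be
moved to the boundary of a region at no loss. With different rates the value
functions are no longer quasi-simple. However, the earliest and the latest
delay into a region still are. Consequently two plays whose dates are close can
be kept close for any number of steps.

We combine this fact with a rounding rule that remembers one rounding error for
each rate. The rule conflicts with the guards only when a clock is near a
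positive integer, and these conflicts fall into a few short intervals in each
time unit. The dense-time game and a game on a grid of step $1/m$ can then
simulate each other with a price error of $O((t+1)/m)$ at date $t$. For
arbitrary integer rates and action prices we deduce the following
(Theorems~\ref{thm:main} and~\ref{thm:hard}).
\begin{itemize}
\item Approximating the value of a time-bounded game is EXPTIME-complete. For a
fixed number of clocks, the running time is polynomial in the size of the game,
the magnitude of its constants, the time bound and $1/\eps$.
\item With bounded clocks, approximating the long-run price per time unit is
EXPTIME-complete.
\item With bounded clocks and no time bound, one can compute in exponential time
a number that lies, up to $\eps$, between the reachability values for the rates
lowered and raised by $\eps$. The value is therefore computable whenever it
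depends continuously on such a shift.
\end{itemize}
Theorem~\ref{thm:prob} treats expected prices on probabilistic timed automata.

\paragraph{Related Work.}
The closest work is that of Vialard and Ouaknine~\cite{VO26}. They prove that
time-bounded value functions are Lipschitz continuous, and bound the rate of
convergence of value iteration. Our proof does not use value iteration.
Earlier, Bouyer, Jaziri and Markey~\cite{BJM15} and Busatto-Gaston, Monmege and
Reynier~\cite{BMR18} gave approximation schemes for almost-divergent games, in
which the prices of cycles are restricted. Their schemes also refine the
granularity of regions. One-clock reachability games can be solved
exactly~\cite{MPR22}.

Bouyer, Brinksma and Larsen~\cite{BBL04} solved the one-player average-price
problem with the corner-point abstraction, and left the two-player problem open.
Brenguier, Cassez and Raskin~\cite{BCR14} proved it undecidable and gave
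semi-algorithms that terminate under additional hypotheses. We borrow the idea
of perturbing the rates from their notion of robustness. For averages per
transition, exact algorithms are known for unit rates~\cite{JT08} and for one
clock with binary rates~\cite{GJKT16}. For probabilistic games with closed
guards, \cite{KNP19} states that integer delays preserve expected prices.
Example~\ref{ex} shows that this fails for general rates.

Three ingredients of our proof have precedents elsewhere. Carrying rounding
errors forward is the principle of sum-up rounding in optimal
control~\cite{SBD12}. Playing a game by tracking a simulated copy is the method
of control with a guide~\cite{KS88}. Matching runs with a bounded difference of
dates appears in the study of timed similarity~\cite{HMP05}.

\section{Preliminaries}
For extended reals $a,b$, the inequality $|a-b|\le c$ means that $a\le b+c$ and
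$b\le a+c$. Thus an approximation must identify infinite values exactly.
Numbers in the input are written in binary.

\subsubsection*{Games.}
A \emph{game} has a set of states divided between Min and Max, an initial state
and a set of final states. Each state has a possibly empty set of \emph{moves}.
A move has a real price and a distribution over finitely many \emph{outcomes},
each of which determines the next state. The game is \emph{non-probabilistic} if
every move has one outcome.

A \emph{play} records the successive states, moves and outcomes. The price of a
finite play is the sum of the prices of its moves. A \emph{strategy} selects a
move, if there is one, after each finite play ending in a state of its owner. It
is \emph{positional} if the choice depends only on that state. Strategies $\mu$
of Min and $\chi$ of Max define an expectation $\mathbb E^{\mu,\chi}$ on maximal
plays. The \emph{value} of a payoff $f(\mu,\chi)$ is
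$\inf_\mu\sup_\chi f(\mu,\chi)$.

Let $\Reach$ be the price of the shortest prefix ending in a final state, and
$+\infty$ if there is none. The \emph{reachability value} is the value of
$\mathbb E^{\mu,\chi}[\Reach]$. We use two known results.

\begin{proposition}\label{prop:finite}
Consider a finite game.
\begin{enumerate}
\item If it is non-probabilistic with integer prices, its reachability value in
$\mathbb Z\cup\{\pm\infty\}$ is computable in time polynomial in its size and its
largest absolute price~\cite{BGHM17}.
\item If its probabilities are rational and its prices are non-negative
rationals, both players have positional strategies that are optimal from every
state. Comparing the reachability value with a rational is in
NP $\cap$ co-NP~\cite{CFKPS13}.
\end{enumerate}
\end{proposition}

\subsubsection*{Clocks, valuations and regions.}
Let $X$ be a set of $n\ge2$ clocks and let $V=\mathbb R_{\ge0}^X$ be the set of
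\emph{valuations}. The valuation $\nu+d$ adds $d$ to every clock, and
$\nu[C{:=}0]$ resets the clocks in $C$. A \emph{guard} is a conjunction of
constraints $x\bowtie c$ and $x-y\bowtie c$, where $c\in\mathbb Z$ and
${\bowtie}\in\{<,\le,=,\ge,>\}$.

A \emph{region} is a maximal set of valuations satisfying the same constraints.
We put no bound on $c$ here, so a region $\zeta$ confines each clock, and each
difference of clocks, to an integer or to an open interval between consecutive
integers. Its closure $\overline\zeta$ is obtained by closing these intervals.
We write $[\lo_\zeta(x),\hi_\zeta(x)]$ for the resulting range of $x$, and $[\nu]$
for the region of $\nu$.

We write $\zeta\to_*\zeta'$ if some $\nu\in\zeta$ has a delay $d\ge0$ with
$\nu+d\in\zeta'$. It is standard~\cite{AD94} that every $\nu\in\zeta$ then has
such a delay. Likewise, the region $\zeta[C{:=}0]$ of $\nu[C{:=}0]$ does not
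depend on $\nu\in\zeta$.

\section{Priced Games on Timed Automata}
\subsubsection*{Arenas.}
One clock $z\in X$ is reserved for the \emph{date}. It starts at $0$, is never
reset and occurs in no guard.

\begin{definition}
An \emph{arena} consists of:
\begin{itemize}
\item a finite set $L$ of locations, divided between Min and Max, some of which
are final;
\item an initial location $\ell_0$ and a rational initial valuation $\nu_0$;
\item for each location $\ell$, a \emph{rate} $r(\ell)\in\mathbb Z$ and a finite
set of \emph{actions};
\item for each action $a$, a guard, a price $w(a)\in\mathbb Z$ and a rational
distribution $\delta(a)$ on pairs $(C,\ell')$ with $C\subseteq X\setminus\{z\}$
and $\ell'\in L$.
\end{itemize}
\end{definition}
We omit location invariants, which can be folded into the guards. Throughout,
$k$ is the number of distinct rates, and $W\ge1$ is an integer bounding the
absolute values of the rates and action prices.

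The \emph{dense game} has states $(\ell,\nu)\in L\times V$, which inherit their
owner and finality from $\ell$. A move is a pair $(d,a)$, where $d\ge0$, $a$ is an
action of $\ell$, and $\nu+d$ satisfies its guard. Its price is $r(\ell)d+w(a)$.
An outcome $(C,\ell')$ is drawn from $\delta(a)$ and leads to
$(\ell',(\nu+d)[C{:=}0])$. Non-probabilistic arenas give the usual turn-based
weighted timed games.

\subsubsection*{Objectives.}
We consider three values.
\begin{itemize}
\item $\Val$ is the reachability value. We write $\Val_\eta$ for the reachability
value after $\eta\in\mathbb R$ has been added to every rate.
\item $\Val^{\le T}$, for a \emph{deadline} $T\in\mathbb N$, is the reachability
value when only states with $z\le T$ count as final.
\item $\Val^{\avg}$ is the value of
$\limsup_{N\to\infty}\mathbb E^{\mu,\chi}[\Price_N]/N$. Here $\Price_N$, for
$N\in\mathbb N$, is the price of the shortest prefix ending with $z\ge N$, and
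$+\infty$ if there is none. Thus Min must ensure that time diverges.
\end{itemize}
An arena is \emph{time-bounded} if the dates on its plays are bounded by some
$T$. In that case $\Val=\Val^{\le T}$.

\begin{assum}\label{as:bounded}
When there is neither a deadline nor a time bound, the initial valuation and
all guards bound every clock other than $z$ by an integer $K$.
\end{assum}
Under this customary assumption every delay is at most $K$. With a deadline or
time bound $T$ no such assumption is made, and we put
$K=T+\lceil\max_x\nu_0(x)\rceil$.

\begin{assum}\label{as:prob}
In probabilistic arenas the action prices are non-negative, and $\Val$ is
considered only if all rates are positive.
\end{assum}
This ensures that the expectations above exist. Neither assumption limits the
number of transitions per time unit.

\begin{example}\label{ex}
Min starts with $x=0$ in a location of rate $1$, and leaves it under the guard
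$x\le1$ for a location of Max with rate $0$. Max has two actions with guard
$x\le1$. The first ends the game at price $1$. The second leads to a location of
rate $2$, from which the game ends when $x=1$. The other action prices are $0$.
If Min waits $d$, Max obtains $\max(1+d,2-d)$. The value is $3/2$, but it is $2$
if delays must be integers.
\end{example}

\section{The Grid Region Graph Abstraction}
As in the boundary region graph used in~\cite{KNT10}, an abstract state pairs
a region with a valuation in its closure. The region decides which guards hold,
and the valuation determines prices. Example~\ref{ex} shows that boundary delays
do not suffice, so we allow all delays on a grid. Fix an integer $m\ge8k$ and put
\[
h=1/m,\qquad \Delta=kh\le 1/8 .
\]

\begin{definition}
The \emph{grid game} has states $(\ell,\hnu,\zeta)$, where $\zeta$ is a region and
$\hnu\in\overline\zeta\cap(h\mathbb N)^X$. A move is a triple $(\hat d,\zeta',a)$
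such that $a$ is an action of $\ell$, the region $\zeta'$ satisfies its guard, and
\[
\hat d\in h\mathbb N,\qquad \zeta\to_*\zeta',\qquad
\hnu+\hat d\in\overline{\zeta'} .
\]
Its price is $r(\ell)\hat d+w(a)$. An outcome $(C,\ell')$ is drawn from $\delta(a)$
and leads to $(\ell',(\hnu+\hat d)[C{:=}0],\zeta'[C{:=}0])$. The initial state is
$(\ell_0,\hnu_0,[\nu_0])$, where $\hnu_0(x)=h\lfloor\nu_0(x)/h\rfloor$.
\end{definition}
Successors are states because resets are continuous. Rounding down is monotone
and commutes with adding integers, so $\hnu_0\in\overline{[\nu_0]}$. The values
$\hVal$, $\hVal^{\le T}$ and $\hVal^{\avg}$ are defined as before, with the
conditions $z\le T$ and $z\ge N$ evaluated \emph{on the region}.

For a region $\zeta'$, define on all of $V$ the functions
\begin{align*}
\early_{\zeta'}(\nu)&=\max\bigl(0,\ \max_x(\lo_{\zeta'}(x)-\nu(x))\bigr),\\
\late_{\zeta'}(\nu)&=\min_x(\hi_{\zeta'}(x)-\nu(x)).
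\end{align*}
At grid valuations their values are multiples of $h$.

\begin{lemma}\label{lem:delays}
Let $\zeta\to_*\zeta'$ and $\nu\in\overline\zeta$. The delays $d\ge0$ with
$\nu+d\in\overline{\zeta'}$ form the non-empty interval
$[\early_{\zeta'}(\nu),\late_{\zeta'}(\nu)]$. If $\nu\in\zeta$, the delays with
$\nu+d\in\zeta'$ are dense in this interval.
\end{lemma}
\begin{proof}
Delays preserve differences of clocks. Hence $\zeta$ and $\zeta'$ constrain them
in the same way, and only the ranges of single clocks restrict $d$. This gives
the interval. We have $\early_{\zeta'}\le\late_{\zeta'}$ on $\zeta$, and so on
$\overline\zeta$ by continuity. If $\nu\in\zeta$, choose $d_0\ge0$ with
$\nu+d_0\in\zeta'$. For any $d$ in the interval, the segment from $\nu+d_0$ to
$\nu+d$ lies in $\zeta'$, except possibly for its last point. \qed
\end{proof}

\subsubsection*{A finite representation.}
With a deadline or time bound $T$, we redirect all moves into regions with $z>T$
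to a non-final sink, keeping one such move per state, at price $0$. Otherwise,
we identify states that differ by an integer shift of $z$ in both the valuation
and the region. Since $z$ is neither tested nor reset, identified states have
corresponding moves, with equal prices and equal increases in the integer part
of $z$.

In both cases all clocks are at most $K+1$, with integer parts at most $K$ in the
region. There are at most $n!\,2^n(K+1)^n$ such regions, and the closure of each
has at most $(m+1)^n$ grid points. We obtain the following.

\begin{lemma}\label{lem:size}
The grid game is represented by a finite game with at most
\[
Z=1+|L|\,n!\,\bigl(2(K+1)(m+1)\bigr)^n
\]
states, constructible in time polynomial in $Z$ and the size of the arena. Its
prices are multiples of $h$ of absolute value at most $W(K+1)$.
\end{lemma}

\section{Simulating Timed Games on the Grid}
We now build a dense play and a grid play side by side. At each step one of
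them, the \emph{leader}, makes an arbitrary move, and the other, the
\emph{follower}, answers it. The roles may change from step to step.

\subsubsection*{Quasi-simple functions.}
The next definition is that of~\cite{KNT10}, for functions on all of $V$. On this
domain its additional requirement of Lipschitz continuity is automatic.

\begin{definition}
A function $F:V\to\mathbb R$ is \emph{quasi-simple} if
$F(\nu')\le F(\nu)\le F(\nu')+d$ whenever $\nu'$ is obtained from $\nu$ by adding
the same $d\ge0$ to some of the clocks.
\end{definition}
Constants and the functions $c-\nu(x)$ are quasi-simple, and both inequalities
pass to minima and maxima. Hence $\early_{\zeta'}$ and $\late_{\zeta'}$ are
quasi-simple.

At date $t$, the number $t-\nu(x)$ is the date of the last reset of $x$. The next
lemma says that a quasi-simple delay does not amplify errors in dates. It is an
instance of an observation of Crandall and Tartar~\cite{CT80}.

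\begin{lemma}\label{lem:dates}
Let $F$ be quasi-simple. If $|t-t'|\le D$ and
$|(t-\nu(x))-(t'-\nu'(x))|\le D$ for all $x\in X$, then
$|(t+F(\nu))-(t'+F(\nu'))|\le D$.
\end{lemma}
\begin{proof}
Put $u=D+t-t'\ge0$. Then $\nu'+u\ge\nu$ in every coordinate. Raising the clocks
one at a time gives $F(\nu'+u)\le F(\nu)$, and so
\[
t'+F(\nu')\le t'+u+F(\nu'+u)\le t+D+F(\nu).
\]
The other inequality is symmetric. \qed
\end{proof}

\subsubsection*{The coupling.}
The two plays are always in states of the form $(\ell,\nu)$ and
$(\ell,\hnu,[\nu])$. Let $t=\nu(z)$ and $\hat t=\hnu(z)$ be their dates. For each
of the $k$ rates $r$ we keep a real \emph{balance} $B_r$, initially $0$. We
maintain the invariants
\begin{align}
&|B_r|<h\ \text{ for all } r,\qquad \textstyle\sum_r B_r=\hat t-t,
  \label{inv1}\\
&|(\hat t-\hnu(x))-(t-\nu(x))|<\Delta\ \text{ for all } x\in X.\label{inv2}
\end{align}
They hold initially, and~\eqref{inv1} implies $|\hat t-t|<\Delta$.

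\medskip\noindent\textbf{The follower's rule.}
Suppose that the leader plays action $a$ after a delay $e$, through the region
$\zeta'$. For a dense leader this means $\zeta'=[\nu+e]$. The follower will use
the same $a$ and $\zeta'$. Write $d$ and $\hat d$ for the dense and grid delays,
one of which is $e$, and put $r=r(\ell)$.
\begin{enumerate}
\item Let $J$ be the set of real values of the follower's delay for which
$|B_r+\hat d-d|<h$. It is an open interval of length $2h$ containing $e$. A dense
follower sets $p=e$. A grid follower takes for $p$ one of $h\lfloor e/h\rfloor$
and $h\lceil e/h\rceil$ that lies in $J$.
\item With $\nu'$ denoting the follower's valuation, put
\[
q=\min\bigl(\late_{\zeta'}(\nu'),\ \max(\early_{\zeta'}(\nu'),p)\bigr).
\]
\item If $q=p$, the step is \emph{regular}. A grid follower waits $p$. A dense
follower waits some $d\in J$, $d\ge0$, with $\nu+d\in\zeta'$. Add $\hat d-d$ to
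$B_r$.
\item If $q\ne p$, the step is \emph{exceptional}. A grid follower waits $q$. A
dense follower waits some $d\ge0$ with $\nu+d\in\zeta'$, $|d-q|<2\Delta$ and
$|\hat t+\hat d-t-d|<\Delta$. Set every balance to $(\hat t+\hat d-t-d)/k$.
\item Apply the same outcome of $a$ to both plays.
\end{enumerate}
The choices left open are resolved in some fixed way. Two plays produced by
this rule are \emph{coupled}.

\begin{lemma}\label{lem:rule}
The rule can always be carried out, gives a legal move, and
preserves~\eqref{inv1} and~\eqref{inv2}. In each exceptional step there are a
clock $x$ and an integer $c\ge1$ with $|\nu(x)+d-c|<2\Delta$.
\end{lemma}
\begin{proof}
We drop the subscript $\zeta'$. The number $p$ exists, since otherwise $J$ would
lie between two consecutive multiples of $h$. Also $p\ge0$, and $p=0$ if $e=0$.
By Lemma~\ref{lem:delays}, $q$ is a legal delay for a grid follower, and a limit
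of delays into $\zeta'$ for a dense follower. As $J$ is open, a regular step can
be carried out. It preserves~\eqref{inv1} by the definition of $J$.

Consider an exceptional step. Let $t^\circ,\nu^\circ$ be the date and valuation
of the leader, and $t',\nu'$ those of the follower. Corresponding entries of the
triples
\begin{gather*}
\bigl(t'+p,\ \ t'+\early(\nu'),\ \ t'+\late(\nu')\bigr),\\
\bigl(t^\circ+e,\ \ t^\circ+\early(\nu^\circ),\ \ t^\circ+\late(\nu^\circ)\bigr)
\end{gather*}
differ by less than $\Delta$. For the first entries this follows from $p\in J$
and~\eqref{inv1}. For the others it follows from Lemma~\ref{lem:dates} and the
invariants. The map $(u_1,u_2,u_3)\mapsto\min(u_3,\max(u_2,u_1))$ is nonexpansive
in the maximum norm. It sends the first triple to $t'+q$. It sends the second to
$t^\circ+e$, because the leader's delay is legal. Hence
\[
|(t'+q)-(t^\circ+e)|<\Delta .
\]
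This inequality is strict, so a dense follower can choose $d$ as required. In
either case the new dates differ by less than $\Delta$, which gives~\eqref{inv1}.

In both kinds of step, the left side of~\eqref{inv2} is unchanged for a clock that
is not reset. For a clock that is reset it becomes the distance between the new
dates. So~\eqref{inv2} is preserved.

For the last claim, we show that $\nu'(x)+q$ is a positive integer for some $x$.
If $q>p$, then $q=\early(\nu')>0$, so $\nu'(x)+q=\lo(x)>0$ for some $x$. If $q<p$,
then $q=\late(\nu')$, so $\nu'(x)+q=\hi(x)$ for some $x$. Here $\hi(x)=0$ is
impossible, as it would force $e=0$ and thus $p=0\le q$. For a dense follower the
claim now follows from $|d-q|<2\Delta$. For a grid follower, \eqref{inv2} and the
bound on the new dates give $|(\nu(x)+d)-(\hnu(x)+q)|<2\Delta$. \qed
\end{proof}

\section{Correctness of the Reduction}
The coupling relates the values of the two games as follows.

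\begin{theorem}\label{thm:reduction}
Let $0<\eps<1$ and $m\ge 28nkW/\eps$.
\begin{enumerate}
\item $|\hVal^{\le T}-\Val^{\le T}|\le\eps(T+1)$.
\item $|\hVal^{\avg}-\Val^{\avg}|\le\eps$.
\item If the arena is non-probabilistic, then
$\Val_{-\eps}-\eps\le\hVal\le\Val_{\eps}+\eps$.
\item If all rates are positive and all action prices are non-negative, then
\[
(1-\eps)(\Val+1)\le\hVal+1\le(1+\eps)(\Val+1).
\]
\end{enumerate}
\end{theorem}
The proof uses two lemmas. The first bounds the difference in price,
independently of the number of steps.

\begin{lemma}\label{lem:price}
If two finite plays are coupled and the dense one ends at date $t$, then their
prices differ by at most $28nW\Delta(t+1)$.
\end{lemma}
\begin{proof}
Let $r_i,d_i,\hat d_i$ be the rate and delays of step $i$, and let $t_i$ be the
dense date after it. The action prices cancel, so we must bound
$|\sum_i r_i(\hat d_i-d_i)|$. Charge each exceptional step to a clock provided by
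Lemma~\ref{lem:rule}.

Suppose that steps $i<j$ are charged to the same clock $x$. If $x$ is reset in one
of the steps $i,\dots,j-1$, then $t_j-t_i>1-2\Delta$. Otherwise $t_j-t_i$ is the
difference of the values of $x$ at the two actions, and so is at distance less
than $4\Delta$ from an integer. Since $\Delta\le1/8$, in all cases
\begin{equation}\label{eq:gap}
t_j-t_i<4\Delta\qquad\text{or}\qquad t_j-t_i>1/2 .
\end{equation}

For a clock $x$ and $u\in\mathbb N$, consider the steps $i$ charged to $x$ with
$u/2\le t_i<(u+1)/2$. If there are any, call the sequence of \emph{all} steps from
the first of them to the last a \emph{block}. Blocks may overlap. They cover the
exceptional steps, and their number $b$ is at most $n(2t+1)$.

The two dates always differ by less than $\Delta$, so the first step of a block
has $|\hat d_i-d_i|<2\Delta$. By~\eqref{eq:gap}, the remaining steps of the block
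have total dense delay less than $4\Delta$, and hence total grid delay less than
$6\Delta$. Thus $\sum|r_i(\hat d_i-d_i)|\le12W\Delta$ over each block.

The steps outside the blocks form at most $b+1$ sequences of consecutive regular
steps. Over one such sequence,
$\sum r_i(\hat d_i-d_i)=\sum_r r\,(B'_r-B_r)$, where $B$ and $B'$ are the balances
at its beginning and end. By~\eqref{inv1} this is at most $2khW=2W\Delta$ in
absolute value. The total is therefore at most
\[
(14b+2)W\Delta\le(28nt+14n+2)W\Delta\le28nW\Delta(t+1),
\]
as claimed. \qed
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ and $\Gamma'$ be the dense and grid games, in either order. For every
strategy $\mu$ of Min in $\Gamma$ there is a strategy $\mu'$ in $\Gamma'$ with the
following property. For every strategy $\chi'$ of Max in $\Gamma'$ there is a
strategy $\chi$ in $\Gamma$ such that the random plays of $(\mu,\chi)$ and
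$(\mu',\chi')$ have a joint distribution under which they are always coupled.
\end{lemma}
\begin{proof}
The strategy $\mu'$ maintains a simulated play of $\Gamma$ coupled with the actual
play. In locations of Min, the simulated play leads with the move given by $\mu$,
and $\mu'$ plays the follower's answer. In locations of Max, the actual play
leads. Outcomes are copied from the actual play. By Lemma~\ref{lem:rule}, one
play can be continued exactly when the other can.

Once $\chi'$ is fixed, both plays are determined by the sequence of outcomes,
which each of them records. So every simulated prefix ending in a location of Max
determines the next simulated move. Let $\chi$ prescribe this move, and define it
arbitrarily on other plays. Both plays use the same actions, so their outcomes
have the same probabilities. Hence the simulated play is distributed as the play
of $(\mu,\chi)$. \qed
\end{proof}

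\begin{proof}[of Theorem~\ref{thm:reduction}]
Coupled plays visit the same locations and regions. So each of $\Reach$, its
version with a deadline, and $\Price_N$ is either $+\infty$ on both plays, or is
evaluated on prefixes of the same length. In the latter case let $P$ and $\hat P$
be the two prices, and let $t$ be the final dense date. Lemma~\ref{lem:price}
gives
\[
P-\eps t-\eps\ \le\ \hat P\ \le\ P+\eps t+\eps .
\]
For~(1) we have $t\le T$. For~(2) we have $t\le N+K$, so the error divided by $N$
is at most $\eps$ in the limit. For~(3), $P\pm\eps t$ is the price of the dense
prefix when the rates are shifted by $\pm\eps$. For~(4) we have $t\le P$.

Taking expectations, each claimed inequality holds between the payoffs of the
two strategy pairs in Lemma~\ref{lem:transfer}. Take the supremum over $\chi'$ and
then the infimum over $\mu$. When $\Gamma$ is the dense game, this gives the upper
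bound on the grid value. When $\Gamma$ is the grid game, it gives the lower
bound. \qed
\end{proof}

\section{Average-Price Games}
It remains to approximate $\hVal^{\avg}$ on the finite representation. If a move
increases the integer part of $z$ in the region by $j$, insert after it $j$ forced
moves of price $0$, called \emph{ticks}. Give each state without moves a loop of
price $0$ that is not a tick. Then $\Price_N$ is the price accumulated up to the
$N$th tick, and is $+\infty$ if there are fewer ticks. We call a finite game of
this form a \emph{tick game}. It may have cycles without ticks, so it is not an
ordinary mean-payoff game.

\begin{proposition}\label{prop:avg1}
The average value of a non-probabilistic tick game with integer prices can be
approximated within $\eps$ in time polynomial in its size, its largest absolute
price and $1/\eps$.
\end{proposition}

\begin{proposition}\label{prop:avg2}
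Given a tick game with rational probabilities and non-negative rational prices,
and a rational $\eps>0$, one can do the following in polynomial time. Either
determine that the average value is $+\infty$, or construct a finite game with
non-negative rational prices whose reachability value is within $\eps$ of it.
\end{proposition}
The proofs adapt the usual energy and vanishing-discount arguments, and are
given in the appendix.

\section{Complexity}
\subsubsection*{The non-probabilistic case.}
Here rates and action prices are arbitrary integers.

\begin{theorem}\label{thm:main}
Given a non-probabilistic arena and a rational $\eps\in(0,1)$, one can compute in
exponential time a number $v\in\mathbb Q\cup\{\pm\infty\}$ satisfying any chosen
one of the following:
\begin{enumerate}
\item $|v-\Val^{\le T}|\le\eps$, for a given deadline $T$;
\item $|v-\Val|\le\eps$, if the arena is time-bounded, even when no bound is given;
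\item $|v-\Val^{\avg}|\le\eps$;
\item $\Val_{-\eps}-\eps\le v\le\Val_\eps+\eps$.
\end{enumerate}
For a fixed number of clocks, the time for~(1), (3) and~(4) is polynomial in the
size of the input, $K$, $W$ and $1/\eps$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:reduction} with precision $\eps/(T+1)$ for~(1), $\eps/2$
for~(3) and $\eps$ for~(4), taking the least admissible $m$. Multiply the prices
of the game of Lemma~\ref{lem:size} by $m$ to make them integers. Then use
Proposition~\ref{prop:finite}(1) for~(1) and~(4), and Proposition~\ref{prop:avg1}
with precision $\eps/2$ for~(3). Since $K$, $W$, $m$ and $1/\eps$ are at most $Z$,
the time is polynomial in $Z$ and the size of the input. The number $Z$ is
exponential in the size of the input. For fixed $n$ it is polynomial in $|L|$,
$K$, $W$ and $1/\eps$.

For~(2) it suffices to find an exponential time bound. Take the usual finite
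region automaton~\cite{AD94}, with separate delay and action edges, and with an
extra clock that is reset whenever it reaches $1$. Let $M$ be the standard
exponential bound on its number of nodes. A play lasting at least $M+1$ follows a
path containing a cycle on which the extra clock is reset. Every finite path from
the initial node is realised by a run, so repeating this cycle would give plays
of unbounded duration. Hence~(1) applies with $T=M+1$. \qed
\end{proof}

\begin{corollary}
There is an algorithm that approximates $\Val$ to any requested precision on every
non-probabilistic arena for which $\eta\mapsto\Val_\eta$ is finite and continuous
at $0$. It needs no modulus of continuity.
\end{corollary}
\begin{proof}
For $\eps=1/2,1/4,\dots$, apply Theorem~\ref{thm:main}(4) to the arenas with rates
shifted by $-\eps$ and by $\eps$. (Multiply all prices by $1/\eps$ first, and scale
the answers back. This only improves the precision.) The answers $v_-$ and $v_+$
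satisfy
\[
\Val_{-2\eps}-2\eps\le v_--\eps\le\Val\le v_++\eps\le\Val_{2\eps}+2\eps .
\]
Stop when $[v_--\eps,v_++\eps]$ is finite and short enough. \qed
\end{proof}
The function $\eta\mapsto\Val_\eta$ is monotone, so it has at most countably many
discontinuities. For finite values, these are the only obstacle to approximation.

\begin{theorem}\label{thm:hard}
Each task in Theorem~\ref{thm:main} is EXPTIME-hard with two clocks besides $z$.
For~(1)--(3), it is EXPTIME-hard to distinguish value $0$ from value $1$.
\end{theorem}
\begin{proof}
We use the usual encoding of countdown games, which are
EXPTIME-complete~\cite{JSL08}. Such a game has a finite graph with positive integer
labels on its edges, an initial vertex and an initial budget $c\ge1$. In each round
the first player picks a label $d$ of an outgoing edge, not exceeding the remaining
budget. The second player picks an outgoing edge with this label, and the budget
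decreases by $d$. The first player wins if it becomes $0$.

Use clocks $x,y$, initially $0$, and add $x\le c\wedge y\le c$ to every guard. Each
vertex $s$ becomes a location of Min. For each outgoing label $d$ it has an action
with guard $x=d$, which resets $x$ and leads to a location $(s,d)$ of Max. There Max
chooses an edge under the guard $x=0$. From $s$, Min can also move to a final
location $f_0$ under the guard $x=0\wedge y=c$, or to a final location $f_1$ under
the guard $x=0$. Entering $f_1$ costs $1$, and all other prices and rates are $0$.

Every play lasts at most $c$. The value is $0$ if the first player wins, and $1$
otherwise. This proves the claim for~(1) and~(2), and for~(4) with
$\eps=1/(3c+3)$. For~(3), give $f_i$ the rate $i$, reset both clocks on entering it,
and add a loop with guard $x=1$ that resets both clocks. \qed
\end{proof}

\subsubsection*{The probabilistic case.}
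Recall that action prices are now non-negative. The last sentence of the next
theorem uses a recent preprint~\cite{OAI26}. It gives an algorithm that decides,
in time $2^{O(\log^2 S)}$, whether a turn-based stochastic mean-payoff game of
binary size $S$ has non-negative value. Nothing else in this paper depends on it.

\begin{theorem}\label{thm:prob}
Given a probabilistic arena and a rational $\eps\in(0,1)$, one can compute
$\Val^{\le T}$ and $\Val^{\avg}$ within $\eps$. If all rates are positive, one can
compute $\Val+1$ within a factor $1\pm\eps$. Comparing the resulting approximation
with a rational threshold is in NEXPTIME $\cap$ co-NEXPTIME. With the algorithm
of~\cite{OAI26}, the approximations are computable in deterministic exponential
time.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:reduction} and Lemma~\ref{lem:size} as before. We first make
the prices of the grid game non-negative. For a deadline, add $W$ to every rate and
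charge $W(T-\hnu(z))$ on reaching a final state. This adds $WT$ to the value. For
the average, add $W$ to every rate. This adds $W$ to the value, since the $N$th tick
has a grid date in $[N,N+K]$. Then apply Proposition~\ref{prop:avg2}.

In all three cases we are left with the reachability value of a game of
exponential size with non-negative prices. Proposition~\ref{prop:finite}(2) gives
the bound for threshold queries. By positional optimality, a finite value solves a
linear system, and so has bit length polynomial in the size of this game. Binary
search therefore finds it, or shows that the value is infinite, with exponentially
many queries.

To decide with~\cite{OAI26} whether the value is at least $\lambda$, replace the
moves of each final state by a return to the initial state at price $-\lambda$. Give
the other states without moves a loop of price $0$. Fix a pair of positional
strategies. If it reaches a final state almost surely, its mean payoff is
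$\mathbb E[\Reach]-\lambda$ divided by the expected length of a round. Otherwise
$\mathbb E[\Reach]=+\infty$, there are almost surely only finitely many returns, and
the mean payoff is non-negative. So $\mathbb E[\Reach]\ge\lambda$ exactly when the
expected mean payoff is non-negative. Both games have optimal positional
strategies~\cite{CFKPS13,LL69}, so the same equivalence holds for their values.
Finally, $2^{O(\log^2S)}$ is exponential when $S$ is. \qed
\end{proof}

\section{Conclusion}
A rounding rule and nonexpansive delay bounds allow a priced timed game and its grid game to simulate each
other with an error controlled by the elapsed time alone. This settles the
complexity of approximating time-bounded values and, for bounded clocks, average
values: both problems are EXPTIME-complete. The proof also gives controllers, since
Lemma~\ref{lem:transfer} turns a strategy of the finite game into a dense-time
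strategy that additionally stores one grid state and $k$ balances. We have not
treated concurrent moves, unbounded clocks in the absence of a time bound, or
probabilistic arenas with negative action prices. A symbolic implementation that
refines the grid only where needed is another natural next step.

\appendix
\section{Proof of Proposition~\ref{prop:avg1}}
\begin{proof}
For a rational $\lambda$, give each tick the \emph{weight} $\lambda$, and each other
move minus its price. Say that Min \emph{wins at $\lambda$} if, for some $c_0$, she
can ensure that there are infinitely many ticks and that every prefix has weight at
least $-c_0$. This is an energy B\"uchi game with unknown initial credit. Chatterjee
and Doyen~\cite{CD12} show that the winner can be found in time polynomial in the size
of the game and the largest absolute weight, once weights are scaled to integers.
They also show that if Min does not win, Max has a positional strategy against which
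she does not win.

If Min wins at $\lambda$, she ensures $\Price_N\le\lambda N+c_0$, so the value is at
most $\lambda$. Otherwise fix such a positional strategy $\chi$ of Max. In the graph
that remains, call a reachable strongly connected component \emph{live} if it
contains a tick. No live component has a cycle of positive weight, since Min could
then win by alternating many turns of this cycle with a passage through the tick. A
play with infinitely many ticks eventually stays in a live component, so the weights
of its prefixes are bounded above. Hence $\Price_N\ge\lambda N-O(1)$ on this play,
and the value is at least $\lambda$.

Let $\Lambda$ be one more than the number of states times the largest absolute price.
At $\Lambda$, every simple cycle with a tick has positive weight. So if Min does not
win at $\Lambda$, the corresponding $\chi$ leaves no live component, and the value is
$+\infty$.

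Next suppose that Min fails to win at some $\lambda$, against $\chi$. Then cycles
without ticks in live components have non-positive weight, and this weight does not
depend on $\lambda$. At $-\Lambda$, every simple cycle with a tick has weight at most
$-1$. Decomposing a play into simple cycles shows that, against $\chi$ and at
$-\Lambda$, infinitely many ticks drive the weight to $-\infty$. So Min does not win at
$-\Lambda$. Consequently, if she does win at $-\Lambda$, she wins at every $\lambda$,
and the value is $-\infty$.

In the remaining case she wins at $\Lambda$ and not at $-\Lambda$. Binary search over
the multiples of $1/\lceil1/\eps\rceil$ finds two consecutive ones that enclose the
value. \qed
\end{proof}

\section{Proof of Proposition~\ref{prop:avg2}}
\begin{proof}
Let $A$ be the set of states from which Min can ensure infinitely many ticks almost
surely. It is computable in polynomial time, and one positional strategy achieves
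this from all of $A$~\cite{CJH03}. Outside $A$, against any strategy of Min, Max can
make $\mathbb E[\Price_N]$ infinite for all large $N$. So the value is $+\infty$ if the
initial state $s_0$ is not in $A$. Otherwise we restrict the game to $A$. No move of
Max can leave $A$, and Min gains nothing from a move that can.

For $\beta\in(0,1)$, let $\Gamma_\beta$ be the game that enters its only final state
with probability $1-\beta$ after each tick. Its reachability payoff is
\[
(1-\beta)\sum_{N\ge1}\beta^{N-1}\,\mathbb E[\Price_N].
\]
Its value $v_\beta(s)$ is finite at every state $s$, because the positional strategy
above reaches the next tick in a bounded expected number of moves. Call a positional
strategy of Min \emph{proper} if, against every positional strategy of Max, a tick
occurs almost surely from every state. The optimal strategies of Min given by
Proposition~\ref{prop:finite}(2) are proper.

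\smallskip\noindent\emph{An estimate for $v_\beta$.}
Fix positional strategies $\mu,\chi$, with $\mu$ proper. Let $c(s)$ be the expected
price from $s$ up to the next tick, and let $Q(s,\cdot)$ be the distribution of the
state after it. Both solve linear systems, and so have polynomial bit length. As $Q$
is stochastic, $\mathbb R^A=\ker(I-Q)\oplus\mathrm{im}(I-Q)$. Hence the system
\[
Qg=g,\qquad c=g+u-Qu
\]
has a solution, in which $g=g^{\mu,\chi}$ is unique. By Cramer's rule we may take
$\|u\|_\infty\le H$, where $H\ge1$ is computable in polynomial time and does not depend
on $\mu$ or $\chi$. The payoff of this pair in $\Gamma_\beta$ is
\[
\sum_{i\ge0}\beta^iQ^ic=\frac{g}{1-\beta}+u-(1-\beta)\sum_{i\ge0}\beta^iQ^{i+1}u .
\]
Put $G(s)=\min_\mu\max_\chi g^{\mu,\chi}(s)$, over proper $\mu$ and positional $\chi$.
By positional optimality, for all $s$ and $\beta$,
\begin{equation}\label{eq:abel}
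|(1-\beta)v_\beta(s)-G(s)|\le2H(1-\beta).
\end{equation}

\smallskip\noindent\emph{The average value is $G(s_0)$.}
There are finitely many positional pairs. So one pair $(\mu^*,\chi^*)$ is optimal in
$\Gamma_\beta$ along a sequence $\beta\to1$. In what follows, $\beta$ ranges over this
sequence.

Against $\chi^*$, every strategy of Min gives
\[
\sum_{N\ge1}(1-\beta)^2N\beta^{N-1}\,\frac{\mathbb E[\Price_N]}{N}
\ \ge\ (1-\beta)v_\beta(s_0).
\]
If some $\mathbb E[\Price_N]$ is infinite, so are all later ones. Otherwise, note that
the coefficients $(1-\beta)^2N\beta^{N-1}$ sum to $1$, and that each tends to $0$. In
both cases~\eqref{eq:abel} gives $\limsup_N\mathbb E[\Price_N]/N\ge G(s_0)$.

Now let Min play $\mu^*$ from a state $s$, against any strategy of Max. Let $Y$ be the
price up to the first tick, and let $S$ be the state after it. Max could switch to
$\chi^*$ at that point, so the optimality of $\mu^*$ gives
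\begin{equation}\label{eq:step}
\mathbb E[Y+\beta v_\beta(S)]\le v_\beta(s).
\end{equation}
Dropping $Y\ge0$, multiplying by $1-\beta$ and letting $\beta\to1$ yields
$\mathbb E[G(S)]\le G(s)$. Let $S_i$ be the state after the $i$th tick of a play from
$S_0=s_0$. By conditioning on the play up to the previous tick, we get
$\mathbb E[G(S_i)]\le G(s_0)$ for all $i$. In the same way, \eqref{eq:step}
and~\eqref{eq:abel} give
\[
\mathbb E[\Price_i-\Price_{i-1}]\le
\mathbb E[v_\beta(S_{i-1})-v_\beta(S_i)]+G(s_0)+2H(1-\beta).
\]
Sum over $i\le N$, divide by $N$, and let $N\to\infty$ and then $\beta\to1$. This shows
that $\mu^*$ guarantees $G(s_0)$.

\smallskip
Finally, choose any rational $\beta\in(0,1)$ of polynomial bit length with
$2H(1-\beta)\le\eps$. By~\eqref{eq:abel}, the game $\Gamma_\beta$ with its prices
multiplied by $1-\beta$ is as required. \qed
\end{proof}

\end{document}
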